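\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\cal F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cS}{{\cal S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the structural Lie algebras of Riemannian foliations:\\ an example with no homogeneous model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solvable Lie algebra of dimension $14$ is shown to be the structural Lie algebra of a Riemannian foliation on a closed manifold, although it is not a quotient of the Lie algebra of any Lie group with a cocompact lattice. Its simply connected Lie group does not even contain a uniform polycyclic subgroup. For solvable Lie algebras with enough rationally independent roots and no non-zero purely imaginary root, the existence of such a subgroup is proved to be necessary and sufficient.
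\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Molino's theory attaches a Lie algebra $\g$ to every Riemannian foliation $\F$ of a closed connected manifold \cite{Molino}. It is the opposite of the stalk of the central sheaf, and it describes how the leaves wind around their closures. We say that a Lie algebra is {\em structural} if it is obtained in this way. Equivalently, some closed manifold has a Lie $\g$-foliation with dense leaves. \'Alvarez L\'opez identified the obstruction to tautness of \cite{Alv92}, up to a constant, with the first secondary invariant of the central sheaf \cite{Alv96}. For a Lie foliation with dense leaves, that obstruction is the trace of the adjoint representation of $\g$. Here the individual eigenvalues of this representation are used to study which Lie algebras are structural.

The classical examples are the {\em homogeneous} Lie foliations. If $\Lambda$ is a cocompact lattice of a Lie group $H$, and $\g$ is a quotient of the Lie algebra of $H$, then $\Lambda\backslash H$ has a Lie $\g$-foliation. In this case we say that $\g$ has a {\em homogeneous model}, whether or not the leaves are dense. A main problem of the theory is to know how far these examples are from being general \cite{Haefliger,Ghys}. Haefliger proved that all nilpotent Lie foliations are pull-backs of homogeneous ones \cite{Haefliger}, and there are rigidity theorems for locally symmetric leaves (see \cite{MeigniezNozawa}). Non-homogeneous holonomy groups were found by Meigniez in solvable groups \cite{Meigniez95,Meigniez97}, and by Hector, Matsumoto and Meigniez in ${\rm PSL}(2,\R)$ \cite{HMM}.

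The closest result is the following theorem of Meigniez \cite{Meigniez97}. A subgroup $P\subset G$ is called {\em uniform} if $G=P\Omega$ for some compact set $\Omega$. {\em If a finitely generated subgroup of a simply connected solvable Lie group $G$ contains a uniform polycyclic subgroup, then it is the holonomy group of a Lie foliation on a closed manifold.} To our knowledge, every solvable Lie algebra realized in the literature is covered by this theorem. Our main result shows that there are others.

Let
$$\epsilon_1=1+\sqrt2\;,\quad\epsilon_2=2+\sqrt3\;,\quad\epsilon_3=2+\sqrt5\;,\quad\epsilon_4=8+3\sqrt7\;,$$
and $x=(x_0,\ldots,x_4)=(\log2,\log\epsilon_1,\ldots,\log\epsilon_4)$. The ten linear forms
$$\lambda_{ij}(w)=x_iw_j-x_jw_i\;,\qquad 0\le i<j\le4\;,$$
are well defined on $\R^5/\R x$. Let $\g_0=\R^{10}\rtimes(\R^5/\R x)$, where $w$ acts diagonally with eigenvalues $\lambda_{ij}(w)$. Let $G_0$ be the corresponding simply connected Lie group.

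\begin{thm}\label{thm:main} The Lie algebra $\g_0$ has the following properties:
\begin{itemize}
\item[(i)] It is the structural Lie algebra of a Riemannian foliation with dense leaves on a closed manifold.
\item[(ii)] $G_0$ contains no uniform polycyclic subgroup, and $\g_0$ has no homogeneous model.
\end{itemize}
\end{thm}

Thus the non-homogeneity of this foliation is already visible in a single stalk of its central sheaf. It cannot be removed by changing the holonomy group or the ambient manifold.

Our second result gives a class of Lie algebras where this phenomenon does not occur, and where the realization problem has a complete solution. Let $\g$ be solvable with nilradical $\n$, and let $G$ be its simply connected Lie group. Write $W=\g/\n$ and $r=\dim W$. The {\em roots} of $\g$ are the weights of the complexified adjoint representation. They are regarded as real linear maps $\lambda:W\to\C$. Consider the $\Q$-vector spaces
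\begin{align*}
E&=\{w\in W:\ e^{\lambda(w)}\ \mbox{is algebraic for every root}\ \lambda\}\;,\\
U&=\{w\in W:\ e^{\lambda(w)}\ \mbox{is an algebraic unit for every root}\ \lambda\}\;.
\end{align*}

\begin{thm}\label{thm:rigid} Let $\g$ be solvable with no non-zero purely imaginary root. Suppose that, for each $X\in\g\setminus\n$, the eigenvalues of ${\rm ad}\,X$ span a $\Q$-vector space of dimension greater than $r(r+1)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\g$ is structural.
\item[(ii)] Some closed manifold has a Lie $\g$-foliation.
\item[(iii)] $U$ spans $W$ over $\R$.
\item[(iv)] $G$ contains a uniform polycyclic subgroup.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:A} Let $A$ be a real $n\times n$ matrix with no non-zero purely imaginary eigenvalue, and with three eigenvalues linearly independent over $\Q$. Then $\R^n\rtimes_A\R$ is structural if and only if, for some real $t\neq0$, all eigenvalues of $e^{tA}$ are algebraic units.
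\end{cor}

The foliation of Theorem~\ref{thm:main} comes from an action on the product of a Euclidean space and four trees. Polycyclic subgroups are excluded by Waldschmidt's theorem on matrices of logarithms \cite{Wald81}. Theorem~\ref{thm:rigid} combines the same theorem with a translation property of twisted homology. No conjecture of transcendental number theory is assumed. We do not obtain a criterion valid for all Lie algebras.

\section{A remark on the construction of Lie foliations on closed manifolds}\label{sec:remark}

Let $G$ be a simply connected Lie group with Lie algebra $\g$. A Lie $\g$-foliation of a connected manifold $M$ is the kernel of a $\g$-valued $1$-form $\omega$ which is surjective at each point and satisfies the Maurer--Cartan equation. It has a holonomy homomorphism $h:\pi_1M\to G$ and an $h$-equivariant developing map $\widetilde M\to G$. Suppose $M$ is closed. Then the developing map is a fiber bundle, the holonomy group $h(\pi_1M)$ is uniform, and the leaves are dense exactly when this group is dense \cite{Fedida,Molino}.

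The next proposition produces a smooth foliation from data on a singular space. The gluing in its proof is the one used for Hopf manifolds and by Kato \cite{Kato}.

\begin{prop}\label{prop:closing} Let $\Gamma\subset G$ be a finitely generated dense subgroup. Suppose $\Gamma$ acts freely and properly discontinuously on a connected space $Y$, and $\Gamma\backslash Y$ is a compact Euclidean neighborhood retract. Suppose there are continuous equivariant maps
$$D:Y\to G\;,\qquad\Phi:Y\times G\to Y\;,\qquad\mbox{with}\quad D(\Phi(y,g))=g\;.$$
Then some closed connected manifold has a Lie $\g$-foliation with dense leaves.
\end{prop}

{\em Proof}. Embed $\Gamma\backslash Y$ in some $\R^n$ as a retract of a connected open set $O$. By pull-back we get a connected $\Gamma$-covering $\widetilde O$ of $O$ containing $Y$, and an equivariant retraction $\rho:\widetilde O\to Y$. Let $P=\Gamma\backslash(\widetilde O\times G)$. This manifold has charts with values in $\R^n\times G$ whose changes have the form $(a,g)\mapsto(a,\gamma g)$. Hence the left Maurer--Cartan form of $G$ defines a Lie foliation on $P$. The holonomy of a suitable finite wedge of loops $L\subset P$ generates $\Gamma$. Moreover, small vectors of $\R^n$ can be added to points of $P$, and this does not change the $G$-coordinate.

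The formula $(a,g)\mapsto(\Phi(\rho(a),g),g)$ defines a continuous map $P\to P$ preserving the $G$-coordinate. Its image is contained in the quotient of the graph of $D$, which is compact. Approximate its $\R^n$-coordinate uniformly by a smooth map. This gives a smooth map $f:P\to P$ which preserves the $G$-coordinate and has relatively compact image.

Take $k>2\dim P$ and a smooth embedding $\iota:P\to\R^k$ with bounded image. Let $P'=P\times\R^k$, with the pull-back $\omega$ of the Maurer--Cartan form. Then $j=(f,\iota):P\to P'$ is an embedding. Its derivative along the leaves is an injective bundle map $P\times\R^n\to P\times\R^{n+k}$. The orthogonal complement of the image is stably trivial and has rank $k>\dim P$, so it is trivial. Let $\eta_p:\R^k\to\R^{n+k}$, $p\in P$, be an isometric trivialization. The map
$$(p,z)\mapsto j(p)+\eta_p(z)$$
is defined near $P\times\{0\}$ and preserves the $G$-coordinate. Its derivative is invertible along $P\times\{0\}$. As in the tubular neighborhood theorem, it is an open embedding on $\{|z|<\delta(p)\}$ for some smooth positive function $\delta$. If $\delta$ is uniformly small, its image is relatively compact. After reparametrizing the balls $|z|<\delta(p)$ by $\R^k$, we obtain an open embedding
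$$F:P'\to P'\;,\qquad F^\ast\omega=\omega\;,$$
with relatively compact image.

Choose $z$ so large that $L\times\{z\}$ does not meet $\overline{F(P')}$. Let $B\subset P'$ be a compact submanifold of codimension zero containing both of these sets in its interior. The boundary of $B\setminus{\rm int}\,F(B)$ is the disjoint union of $\partial B$ and $F(\partial B)$. Glue these two parts, using $F$ on a two-sided collar of $\partial B$. The result is a closed manifold, and $\omega$ descends to it. On the component containing $L\times\{z\}$, the holonomy group contains a conjugate of $\Gamma$. Therefore the leaves of that component are dense. $\Box$

\section{Preliminaries on solvable Lie groups}\label{sec:prelim}

Let $\g$ be solvable, and keep the notation of Sect.~\ref{sec:intro}. Let $N\subset G$ be the connected subgroup with Lie algebra $\n$. Identify $G/N$ with $W$, and denote the projection by $g\mapsto\bar g$. The eigenvalues of ${\rm Ad}\,g$ are the numbers $e^{\lambda(\bar g)}$.

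Let $\fd=[\g,\g]$. The non-zero weights of $\g$ on the complexification of $\fd/[\fd,\fd]$ will be called {\em generating roots}. Since $\fd$ is nilpotent, every non-zero root is a sum of generating roots. So it is enough to use generating roots in the definitions of $E$ and $U$.

\begin{lem}\label{lem:affine} For each generating root $\lambda$, there is an action of $G$ on $\C$ of the form
$$g\cdot z=e^{\lambda(\bar g)}z+\beta(g)\;,$$
and there are $Y\in\fd$ and $b_0\in\C\setminus\{0\}$ such that $\exp(tY)\cdot z=z+tb_0$.
\end{lem}

{\em Proof}. The action of $\g$ on $\fd/[\fd,\fd]$ is by commuting operators. Hence there is a non-zero real linear map $a:\fd\to\C$ with $a([X,Z])=\lambda(X)a(Z)$ for $X\in\g$ and $Z\in\fd$. Choose $X_0$ with $\lambda(X_0)\neq0$, and extend $a$ to $\g$ by $b(X)=a([X_0,X])/\lambda(X_0)$. The Jacobi identity gives
$$b([X,X'])=\lambda(X)b(X')-\lambda(X')b(X)\;.$$
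So $(\lambda,b)$ is a homomorphism to the Lie algebra of the affine group of $\C$, and it integrates to $G$. Take any $Y\in\fd$ with $b_0=a(Y)\neq0$. $\Box$

The following facts are of a standard nature (cf. \cite{Meigniez97}). We include a proof.

\begin{prop}\label{prop:poly}
\begin{itemize}
\item[(i)] If $\g$ has a homogeneous model, then $G$ contains a uniform polycyclic subgroup.
\item[(ii)] $G$ contains a uniform polycyclic subgroup if and only if $U$ spans $W$.
\end{itemize}
\end{prop}

{\em Proof}. Let $\Lambda\subset H$ define a homogeneous model. Passing to the universal covering of the identity component, we get a surjective homomorphism $H\to G$. Let $R$ be the radical of $H$, and let $L$ be the identity component of $\overline{\Lambda R}$. By Auslander's theorem \cite[Theorem~8.24]{Raghunathan}, $L$ is solvable. Since $L$ is open in $\overline{\Lambda R}$, the group $\Lambda\cap L$ is a cocompact lattice of $L$. Thus it is polycyclic \cite[Chapter~III]{Raghunathan}. The radical is mapped onto the solvable group $G$, so the image of $\Lambda\cap L$ is uniform. This proves~(i).

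Let $P\subset G$ be uniform and polycyclic, and consider the action of Lemma~\ref{lem:affine}. The orbits of $G$ are unbounded, so $P$ has no fixed point. A group of affine maps of $\C$ without non-trivial translations is abelian and has a fixed point. Hence the translations in the image of $P$ form a non-zero finitely generated subgroup of $\C$. This subgroup is stable under multiplication by $e^{\pm\lambda(\bar g)}$ for $g\in P$, so these numbers are algebraic units. Thus the projection of $P$ lies in $U$. It spans $W$ because $P$ is uniform.

Conversely, choose $g_1,\ldots,g_r\in G$ whose projections form a basis of $W$ contained in $U$. Add finitely many elements generating a dense subgroup of $N$. The group $P$ generated by all these elements is uniform. Let $N=N_1\supset N_2\supset\cdots$ be the lower central series, and $P_i=P\cap N_i$. Then $P/P_1\cong\Z^r$.

Suppose $P/P_i$ is polycyclic. It is then finitely presented, so $P_i/P_{i+1}$ is a finitely generated module over $\Z[P/P_1]$. The elements $g_j^{\pm1}$ act on the vector space $N_i/N_{i+1}$ by commuting operators whose eigenvalues are algebraic integers. So the ring generated by these operators is finite over $\Z$. Therefore $P_i/P_{i+1}$ is a finitely generated abelian group. By induction, $P$ is polycyclic. $\Box$

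\section{Realization of the Lie algebra $\g_0$}\label{sec:realization}

The $\epsilon_j$ are units of the ring of integers $\cO$ of the totally real field $\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7)$. The numbers $x_0,\ldots,x_4$ are positive and linearly independent over $\Q$. Indeed, a relation $2^{m_0}\prod_j\epsilon_j^{m_j}=1$ forces $m_0=0$. The automorphism changing the sign of the $j$-th square root inverts $|\epsilon_j|$ and fixes the other three units, so $m_j=0$ as well.

The forms $\lambda_{01},\ldots,\lambda_{04}$ are linearly independent over $\R$. Thus the nilradical of $\g_0$ is $V=\R^{10}$, we have $W=\R^5/\R x$, and $G_0=V\rtimes W$. The class of $w\in\R^5$ in $W$ is denoted by $[w]$. By the independence of the $x_j$, the group $\Z^5$ is mapped injectively to $W$, and no non-zero linear form on $W$ takes integer values on it. So $\Z^5$ is identified with a dense subgroup of $W$. For $n\in\Z^5$ we have
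\begin{equation}\label{eqn:eigen}
e^{\lambda_{0j}(n)}=2^{n_j}\epsilon_j^{-n_0}\;,\qquad e^{\lambda_{ij}(n)}=\epsilon_i^{n_j}\epsilon_j^{-n_i}\quad(i\ge1)\;.
\end{equation}
Let $A\subset V$ consist of the vectors $(a_{ij})$ with $a_{0j}\in\cO[\frac12]$, and $a_{ij}\in\cO$ for $i\ge1$. By Eq.~(\ref{eqn:eigen}),
$$\Gamma=A\rtimes\Z^5$$
is a subgroup of $G_0$. It is dense, and it is generated by $\cO^{10}$ and $\Z^5$.

\begin{prop}\label{prop:realization} Some closed connected manifold has a Lie $\g_0$-foliation with dense leaves.
\end{prop}

{\em Proof}. We construct the data of Proposition~\ref{prop:closing}.

Let $T$ be the following Bass--Serre tree. Its vertices of height $k\in\Z$ are the cosets $a+2^k\cO$ in $\cO[\frac12]$, and $a+2^k\cO$ is joined to $a+2^{k-1}\cO$. This tree is locally finite, and the height extends linearly to a function ${\rm ht}:T\to\R$. Each point of $T$ is the origin of exactly one descending ray. For $\tau\in T$ and $s\ge0$, let $\tau-s$ be the point of that ray at height ${\rm ht}(\tau)-s$. It depends continuously on $(\tau,s)$.

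For $1\le j\le4$, let $T_j$ be a copy of $T$ on which $(a,n)\in\Gamma$ acts through the map
$$z\mapsto2^{n_j}\epsilon_j^{-n_0}z+a_{0j}\;.$$
This action adds $n_j$ to the height and commutes with $\tau\mapsto\tau-s$. Let $(a,n)$ act on $\R$ by adding $n_0$.

Let $\hat V=(\cO\otimes\R)^{10}$. It contains $A$, and $\Gamma$ acts affinely on it by the same formulas as on $V$. The $16$ real embeddings of our field identify $\cO\otimes\R$ with $\R^{16}$. The factor corresponding to the identity embedding gives a linear projection $\varpi:\hat V\to V$ and a linear inclusion $i:V\to\hat V$, with $\varpi i={\rm id}$. The map $\varpi$ is $\Gamma$-equivariant, and $i$ commutes with the linear action of $\Z^5$.

Now set
$$Y=\hat V\times\R\times T_1\times T_2\times T_3\times T_4\;.$$
The group $\Gamma$ acts transitively on the vertices of the locally finite cubical complex $\R\times T_1\times\cdots\times T_4$. The stabilizer of the base vertex is $\cO^{10}$, which acts on $\hat V$ as a lattice of translations. Hence the action on $Y$ is properly discontinuous and cocompact. An element $(a,n)$ with a fixed point has $n=0$, and then $a=0$. So the action is free. The compact quotient is locally homeomorphic to a finite polyhedron, and thus it is a Euclidean neighborhood retract.

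For $y=(v,t,\tau_1,\ldots,\tau_4)\in Y$, let
$$\ell(y)=[t,{\rm ht}(\tau_1),\ldots,{\rm ht}(\tau_4)]\in W\;,\qquad D(y)=(\varpi(v),\ell(y))\in G_0\;.$$
The map $D$ is continuous and equivariant.

Since $x_1,\ldots,x_4$ are positive, the formula
$$s([w])=w-\Big(\min_{1\le j\le4}\frac{w_j}{x_j}\Big)\,x$$
defines a continuous section $s:W\to\R^5$ of the projection, with $s_1,\ldots,s_4\ge0$. For $y$ as above and $g=(v',w)\in G_0$, write $(s_0,\ldots,s_4)=s(\ell(y)-w)$, and define
$$\Phi(y,g)=\big(v+i(v'-\varpi(v)),\ t-s_0,\ \tau_1-s_1,\ldots,\tau_4-s_4\big)\;.$$
Under the diagonal action of $(a,n)\in\Gamma$, the difference $\ell(y)-w$ is unchanged, and $v'-\varpi(v)$ is transformed linearly by $n$. So the continuous map $\Phi$ is equivariant. By construction, $D(\Phi(y,g))=(v',w)=g$. Proposition~\ref{prop:closing} now gives the result. $\Box$

\section{The dimension of $E$}\label{sec:dimension}

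Let ${\cal L}=\{z\in\C:\ e^z\in\Qb\}$. Let $A$ and $B$ be finite-dimensional $\Q$-vector spaces, $A\neq0$, with a bilinear pairing $A\times B\to{\cal L}$. Its {\em rank} is the rank over $\C$ of its matrix in any bases. Define
$$\theta=\min_{0\neq A'\subset A}\ \frac{\dim_\Q(B/A'^\perp)}{\dim_\Q A'}\;.$$

\begin{thm}[M.~Waldschmidt \cite{Wald81}]\label{thm:wald} The rank of the pairing is at least $\frac{\theta}{1+\theta}\dim_\Q A$.
\end{thm}

This also follows from the Waldschmidt--Masser theorem as stated in \cite[\S1]{Dasgupta}. If $A'$ attains the minimum, that statement gives the bound for $A'\times B/A'^\perp$. The minimum for $A/A'\times A'^\perp$ is at least $\theta$, and one concludes by induction.

We also use the six exponentials theorem (see \cite{Wald00}): {\em if $t_1,t_2,t_3$ are linearly independent over $\Q$, and so are $y_1,y_2$, then some product $t_iy_j$ is not in $\cal L$.}

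Let $\cR$ be the $\Q$-span of the roots of a solvable Lie algebra. Evaluation defines a pairing $\cR\times E\to{\cal L}$. Skew-symmetry is a known source of matrices of logarithms with small rank \cite{Wald00}. For $\g_0$ it gives $\Q^5\subset E$, although $\dim W=4$. The point of the next result is that $E$ cannot be much larger.

\begin{prop}\label{prop:seven} For $\g_0$ we have $\dim_\Q E\le7$ and $\dim_\Q U\le3$.
\end{prop}

{\em Proof}. The elements of $\cR$ are the forms $w\mapsto x^tSw$, where $S$ is a rational skew-symmetric $5\times5$ matrix. By the independence of the $x_j$,
\begin{equation}\label{eqn:kernel}
x^tSn=0\quad\Longleftrightarrow\quad Sn=0\qquad\mbox{for}\ n\in\Q^5\;.
\end{equation}
In particular $\dim_\Q\cR=10$.

Suppose there is a subspace $E'$ of dimension $8$ with $\Q^5\subset E'\subset E$. The pairing $\cR\times E'\to{\cal L}$ has rank $4$. So Theorem~\ref{thm:wald} gives $4\ge10\,\theta/(1+\theta)$; that is,
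$$\theta\le2/3\;.$$
Let $\cR'\subset\cR$ attain the minimum, and let $W'\subset W$ be the real subspace where all elements of $\cR'$ vanish. Write
$$d=\dim_\Q\cR'\;,\qquad l=\dim_\Q E'/(E'\cap W')=\theta d\;,\qquad\rho=\dim_\R W/W'\;.$$

By Eq.~(\ref{eqn:kernel}), $\cR'$ is embedded in the space of skew-symmetric forms on $\Q^5/(\Q^5\cap W')$. This quotient has dimension at most $l$. Hence
$$\frac{3l}2\le d\le\frac{l(l-1)}2\;.$$
Since $d\ge1$, it follows that $l\ge4$. The pairing $\cR'\times E'\to{\cal L}$ has rank $\rho$ and the same minimum $\theta$. A second application of Theorem~\ref{thm:wald} gives
\begin{equation}\label{eqn:rho}
\rho\ge\frac{l}{1+\theta}\ge\frac{3l}5>2\;.
\end{equation}
On the other hand $l\le20/3<8$, so $W'\neq0$. Therefore $\rho=3$, and Eq.~(\ref{eqn:rho}) gives $l\le5$.

Thus $W'$ is a line $\R[w]$ containing three elements of $E$ which are linearly independent over $\Q$. By the six exponentials theorem, the numbers $\lambda_{ij}(w)$ span a $\Q$-vector space of dimension one. So the matrix $xw^t-wx^t$ is a real multiple of a rational matrix. Its image is the plane spanned by $x$ and $w$, which is therefore defined over $\Q$. This contradicts the independence of the $x_j$. Hence $\dim_\Q E\le7$.

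The classes of the rational vectors $(0,n_1,\ldots,n_4)$ form a subspace of $E$ of dimension $4$. On such a class, $e^{\lambda_{0j}}$ takes the value $2^{n_j}$, which is a unit only for $n_j=0$. So this subspace meets $U$ trivially, and $\dim_\Q U\le3$. $\Box$

\begin{prop}\label{prop:rich} Under the hypotheses of Theorem~\ref{thm:rigid}, $\dim_\Q E\le r$.
\end{prop}

{\em Proof}. Otherwise, take $E'\subset E$ of dimension $r+1$, and apply Theorem~\ref{thm:wald} with $A=E'$ and $B=\cR$. The rank is at most $r$, so $\theta\le r$. Hence some non-zero subspace $E''\subset E'$ has an annihilator of codimension at most $r(r+1)$ in $\cR$. For $0\neq w\in E''$, the numbers $\lambda(w)$ then span a $\Q$-vector space of dimension at most $r(r+1)$. This contradicts the hypothesis. $\Box$

\section{Twisted homology when $\g$ is solvable}\label{sec:homology}

In this section $\g$ is solvable, and $\omega$ defines a Lie $\g$-foliation on a closed connected manifold $M$. Let $\pi=\pi_1M$, with holonomy $h:\pi\to G$ and developing map $D:\widetilde M\to G$. For $\gamma\in\pi$, let $\bar\gamma\in W$ be the projection of $h(\gamma)$. These elements form a free abelian group $Q\subset W$ of some finite rank $m$. It will be written multiplicatively inside group rings.

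For each $X\in\g$, choose a vector field on $M$ on which $\omega$ has the constant value $X$. Its flow lifts to an equivariant flow $\phi^X_t$ on $\widetilde M$, and
\begin{equation}\label{eqn:flow}
D(\phi_t^X(p))=D(p)\exp(tX)\;.
\end{equation}

Fix a Riemannian metric and a triangulation of $M$. Let $C$ be the simplicial chain complex of $\widetilde M$. It is a free left $\Z\pi$-module, with a finite basis $\{e_i\}$ given by lifts of the simplices. For a ring homomorphism $\Z\pi\to R$, write $C_R=R\otimes_{\Z\pi}C$.

Let $\psi_t$, $0\le t\le1$, be an equivariant homotopy of $\widetilde M$ with $\psi_0={\rm id}$. Cellular approximation can be performed so that each closed cell is mapped into the smallest subcomplex containing its original image. It gives $\Z\pi$-linear maps $f$ and $s$ on $C$ with
\begin{equation}\label{eqn:homotopy}
1-f=\partial s+s\partial\;.
\end{equation}
Here $f(e_i)$ is supported within distance $c_0$ of $\psi_1(e_i)$, and $s(e_i)$ within distance $c_0$ of $\bigcup_t\psi_t(e_i)$. The constant $c_0$ depends only on the metric and the triangulation. Consequently there is a compact set $\Omega\subset G$, independent of the homotopy, with the following property. If $D\circ\psi_1=D\cdot g$ for some $g\in G$, then
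\begin{equation}\label{eqn:entries}
h(\gamma)\in\Omega\,g\,\Omega\qquad\mbox{for every $\gamma$ occurring in the matrix of $f$.}
\end{equation}

For a field $\K$ of characteristic zero and a character $\chi:Q\to\K^\ast$, let $C_\chi$ be the corresponding complex over $\K$. The characters for which $C_\chi$ is not acyclic are the $\K$-points of an algebraic subset $\cV$ of the torus of characters of $Q$. This set is given by the vanishing of minors of $\partial$, so it is defined over $\Q$. Over $\C$, it is the support of the $\C[Q]$-module $H(C_{\C[Q]})$. It contains the trivial character.

The first lemma is a form of the known relation between valuations, Novikov homology and these varieties (cf. \cite{PapadimaSuciu}). Valuations are non-archimedean, real-valued and possibly trivial.

\begin{lem}\label{lem:valuation} Let $v$ be a valuation of $\K$ and $\chi\in\cV(\K)$. If $v\circ\chi$ is the restriction of a linear form $\ell\in W^\ast$, then $\ell=0$.
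\end{lem}

{\em Proof}. Suppose $\ell\neq0$, and take $\psi_t=\phi^X_t$ with $\ell(X)$ large. By Eq.~(\ref{eqn:entries}), $\ell(\bar\gamma)>0$ for every $\gamma$ occurring in $f$. So the matrix entries of $f$ on $C_\chi$ have positive valuation, and $1-f$ is invertible. By Eq.~(\ref{eqn:homotopy}), $C_\chi$ is acyclic, a contradiction. $\Box$

Now fix a generating root $\lambda$ with ${\rm Re}\,\lambda\neq0$, and let $\sigma=e^\lambda:Q\to\C^\ast$. With the notation of Lemma~\ref{lem:affine}, write $\beta(\gamma)$ for $\beta(h(\gamma))$. Let $R$ be the skew group ring of $Q$ over $\C[[u]]$ defined by $qu=\sigma(q)uq$. It is Noetherian, being an iterated skew Laurent polynomial ring, and $R/uR=\C[Q]$. Since $\beta(\gamma\gamma')=\beta(\gamma)+\sigma(\bar\gamma)\beta(\gamma')$, the formula
$$\gamma\mapsto e^{\beta(\gamma)u}\,\bar\gamma$$
defines a homomorphism $\Z\pi\to R$.

\begin{lem}\label{lem:torsion} $H(C_R)$ is annihilated by a power of $u$.
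\end{lem}

{\em Proof}. The $R$-module $H(C_R)$ is finitely generated, and $uR=Ru$. So it is enough to show that $\C((u))\otimes_{\C[[u]]}C_R$ is acyclic.

This complex has the basis $\{q\otimes e_i\}$, $q\in Q$, and
\begin{equation}\label{eqn:basis}
q\otimes\gamma e_i=e^{\sigma(q)\beta(\gamma)u}\;q\bar\gamma\otimes e_i\;.
\end{equation}
Thus it is defined over the ring $\cal E$ of finite sums $\sum_ac_ae^{au}$, where $a,c_a\in\C$. The numbers $a$ with $c_a\neq0$ are determined by the sum, and will be called its exponents. Let $\K$ be the field of fractions of $\cal E$. It suffices to prove acyclicity over $\K$. Suppose that $z$ is a cycle with coefficients in $\cal E$ which is not a boundary over $\K$.

Take $X\in\g$ with ${\rm Re}\,\lambda(X)=1$, and $Y$ as in Lemma~\ref{lem:affine}. For a positive integer $n$, consider the homotopy
$$\psi_t=\phi^X_{-n}\circ\phi^Y_t\circ\phi^X_n\;,$$
and let $f_n$ and $s_n$ be the maps of Eq.~(\ref{eqn:homotopy}). All the constants below are independent of $n$. By Eq.~(\ref{eqn:flow}), $D\circ\psi_t=D\cdot g_{n,t}$, where
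$$g_{n,t}=\exp(nX)\exp(tY)\exp(-nX)\in N\;.$$
The element $g_{n,1}$ acts on $\C$ as a translation of length $|b_0|e^n$. By Eqs.~(\ref{eqn:entries}) and~(\ref{eqn:basis}), there is $c>0$ such that, for large $n$, all exponents of the coordinates of $f_n(z)$ have modulus at least $c\,e^n$.

On the other hand, $\psi_t$ moves points by a distance $O(n)$, and it preserves the projection of $D$ to $W$. So each $q$ occurring in $s_n(z)$ has word length $O(n)$ in $Q$, and lies in a fixed compact subset of $W$. There are $O(n^m)$ such elements $q$, and $|\sigma(q)|$ is bounded on them. Among the corresponding vectors $\partial(q\otimes e_i)$, choose a maximal linearly independent family $y_1,\ldots,y_k$. Then $k=O(n^m)$, and the coordinates of these vectors have bounded exponents by Eq.~(\ref{eqn:basis}). Moreover
$$z-f_n(z)=\partial s_n(z)\in\K y_1+\cdots+\K y_k\;.$$

Since $z$ is not a boundary, $z,y_1,\ldots,y_k$ are linearly independent. Choose $k+1$ coordinates for which the corresponding minor $\Delta$ does not vanish. Then
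$$0\neq\Delta(z,y_1,\ldots,y_k)=\Delta(f_n(z),y_1,\ldots,y_k)\;.$$
All exponents of the first determinant have modulus $O(n^m)$. All exponents of the second one have modulus at least $c\,e^n-O(n^m)$. This is impossible for large $n$. $\Box$

\begin{lem}\label{lem:shift} Let $Z$ be an irreducible component of $\cV$ of maximal dimension. Then $\sigma^kZ$ is a component of $\cV$ for some integer $k\neq0$.
\end{lem}

{\em Proof}. Let $H=H(C_R)$. By Lemma~\ref{lem:torsion}, it is finitely generated over $\C[Q]$. Let $\cS$ be its support. Multiplication by $u$ is a bijection $C_R\to uC_R$ which twists the action of $Q$ by $\sigma$. So $H(uC_R)$ has support $\sigma\cS$. The exact sequence
$$0\to uC_R\to C_R\to C_{\C[Q]}\to0$$
shows that each of the sets $\sigma\cS$, $\cS$ and $\cV$ is contained in the union of the other two. It also shows that $H/uH$ is supported in $\cV$. Hence $u^jH/u^{j+1}H$ is supported in $\sigma^j\cV$, and $\dim\cS\le\dim\cV$.

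We can assume that the translates $\sigma^kZ$ are pairwise distinct, since otherwise there is nothing to prove. Then $J=\{k\in\Z:\ \sigma^kZ\subset\cS\}$ is finite by the bound on the dimension. It is not empty because $Z\subset\cS\cup\sigma\cS$. Let $a=\min J$ and $b=1+\max J$. Then $\sigma^aZ$ is contained in $\cS$ but not in $\sigma\cS$, and $\sigma^bZ$ is contained in $\sigma\cS$ but not in $\cS$. So both are contained in $\cV$. At least one of the integers $a<b$ is not zero. $\Box$

\begin{prop}\label{prop:units} Suppose $\g$ has no non-zero purely imaginary root, and $\dim_\Q E\le r$. Then $U$ spans $W$.
\end{prop}

{\em Proof}. Fix a component $Z$ of $\cV$ of maximal dimension. Like every component, it is defined over $\Qb$. Its stabilizer under translations is an algebraic subgroup of the torus of characters. So it consists of the characters which are trivial on some subgroup $Q'\subset Q$. We first prove:

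\medskip
($\ast$) {\em Let $Z'$ be a component of $\cV$ which is a translate of $Z$. Let $\chi\in Z'(\Qb)$, and let $v$ be a valuation of $\Qb$. If $\ell\in W^\ast$ agrees with $v\circ\chi$ on $Q'$, then $\ell=0$.}

\medskip
Let $\K$ be the field of fractions of the ring of finite sums $\sum_ya_yt^y$, where $a_y\in\Qb$ and $y\in\R$. Extend $v$ to $\K$ by $v(\sum_ya_yt^y)=\min_y(v(a_y)+y)$. The character $q\mapsto t^{\ell(q)-v(\chi(q))}$ is trivial on $Q'$. So its product with $\chi$ belongs to $Z'(\K)$. The valuation of this product is $\ell$, and Lemma~\ref{lem:valuation} gives ($\ast$).

By ($\ast$) for the trivial valuation, $Q'$ spans $W$.

Let $\lambda$ be any generating root, and $\sigma=e^\lambda$. By Lemma~\ref{lem:shift}, $Z'=\sigma^kZ$ is a component of $\cV$ for some $k\neq0$. The characters $\tau$ with $\tau Z=Z'$ form a non-empty algebraic set defined over $\Qb$. Choose one of them with algebraic values. Then $\tau^{-1}\sigma^k$ stabilizes $Z$, so
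\begin{equation}\label{eqn:tau}
\sigma^k=\tau\quad\mbox{on}\ Q'\;.
\end{equation}
Since $Q'$ does not depend on $\lambda$, we get $Q'\subset E$. Hence $Q'$ has rank at most $r$, and it is a lattice in $W$.

Therefore every homomorphism $Q'\to\R$ extends to a linear form on $W$. Take $\chi\in Z(\Qb)$, and apply ($\ast$) to $\chi$ and to $\tau\chi$. It follows that $v\circ\chi$ and $v\circ(\tau\chi)$ vanish on $Q'$ for every valuation $v$. So the values of $\tau$ on $Q'$ are algebraic units. By Eq.~(\ref{eqn:tau}), the same is true for $\sigma$. Thus $Q'\subset U$. $\Box$

\section{Application to Riemannian foliations}

A Lie $\g$-foliation with dense leaves on a closed manifold is Riemannian, with structural Lie algebra $\g$. Conversely, let $\F$ be a Riemannian foliation on a closed manifold with structural Lie algebra $\g$. Its lift to the bundle of transverse orthonormal frames restricts to a Lie $\g$-foliation on each leaf closure, and these closures are closed manifolds \cite{Molino}.

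\medskip
{\em Proof of Theorem~\ref{thm:main}}. Assertion (i) is Proposition~\ref{prop:realization}. By Proposition~\ref{prop:seven}, $\dim_\Q U\le3$, so $U$ does not span the $4$-dimensional space $W$. Assertion (ii) now follows from Proposition~\ref{prop:poly}. $\Box$

\medskip
{\em Proof of Theorem~\ref{thm:rigid}}. We have just recalled that (i) implies (ii). Propositions~\ref{prop:rich} and~\ref{prop:units} show that (ii) implies (iii). Proposition~\ref{prop:poly} shows that (iii) implies (iv). Finally, assume (iv). Add to a uniform polycyclic subgroup finitely many elements generating a dense subgroup of $G$. By the theorem of Meigniez quoted in Sect.~\ref{sec:intro}, the resulting dense group is the holonomy group of a Lie $\g$-foliation on a closed manifold. This gives (i). $\Box$

\medskip
Corollary~\ref{cor:A} is a special case of Theorem~\ref{thm:rigid} with $r=1$.

The roots $\lambda_{ij}$ are linearly independent over $\Q$, so their sum does not vanish and $\g_0$ is not unimodular. By \cite[Theorems~1.1 and~1.2]{Alv96}, no Riemannian foliation of a closed manifold with structural Lie algebra $\g_0$ is taut. We do not know whether every unimodular structural Lie algebra has a homogeneous model.

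\end{document}
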